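# A short proof of the phase transition in the long-range random field Ising model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Affonso, Bissacot and Maia proved that the random field Ising model on $\mathbb Z^d$, $d\ge3$, with couplings $J|x-y|^{-\alpha}$ has a phase transition for every $\alpha>d$. Their proof rests on a multiscale system of contours. We give a short, self-contained proof that uses only ordinary Peierls contours. We erase a maximal family of contours that fits in a connected graph of comparable size. Connectedness gives the entropy bound, and maximality gives the energy bound. The proof also covers every summable non-increasing ferromagnetic interaction.

## 1. Introduction

### 1.1 The theorem

Write $|x|$ for the $\ell^1$ norm on $\mathbb Z^d$. For $x\ne y$ let $J_{xy}=J|x-y|^{-\alpha}$, where $J>0$ and $\alpha>d$. Let $(h_x)_{x\in\mathbb Z^d}$ be i.i.d. symmetric random variables with
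$$\mathbb E\,e^{th_x}\le e^{t^2/2}\qquad(t\in\mathbb R).$$
This includes standard Gaussian fields and uniform $\pm1$ fields.

For finite $\Lambda\subset\mathbb Z^d$, the Gibbs measure $\mu^\pm_{\Lambda,h}$ is supported on the $\sigma\in\{-1,1\}^{\mathbb Z^d}$ that equal $\pm1$ outside $\Lambda$. Its weights are proportional to $e^{-\beta H(\sigma)}$, where
$$H(\sigma)=-\sum_{\{x,y\}\cap\Lambda\ne\emptyset}J_{xy}\sigma_x\sigma_y-\varepsilon\sum_{x\in\Lambda}h_x\sigma_x .$$

We quote only two standard facts.

* By the FKG inequality [12], for every $h$ the measures $\mu^+_{\Lambda,h}$ decrease stochastically as $\Lambda$ grows, and the measures $\mu^-_{\Lambda,h}$ increase. They therefore have limits $\mu_h^\pm$ that do not depend on how $\Lambda\uparrow\mathbb Z^d$.
* A translation-invariant event for an i.i.d. field has probability $0$ or $1$.

**Theorem 1.** *Let $d\ge3$ and $\alpha>d$. There are $\beta_0,\varepsilon_0,c>0$, depending only on $d,\alpha,J$, such that for all $\beta\ge\beta_0$ and $0<\varepsilon\le\varepsilon_0$,*
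$$\mathbb P\Big(\mu^+_{\Lambda,h}(\sigma_0=-1)\le e^{-c\beta}\ \text{ for every finite }\Lambda\Big)\ge1-e^{-c/\varepsilon^2},\tag{1}$$
*and $\mu_h^+\ne\mu_h^-$ almost surely.*

This is the main result of Maia's thesis [17, Chapter 4] and of Affonso, Bissacot and Maia [3]. The bound (1) implies the quantitative form in [17, Theorem 4.5.1]. The thesis also has an independent part on the semi-infinite Ising model, which we do not treat.

### 1.2 Previous work

For nearest-neighbour couplings, order in $d\ge3$ was proved by Imbrie [15] at zero temperature and by Bricmont and Kupiainen [6] at low temperature. Aizenman and Wehr [4] proved uniqueness for $d\le2$. Ding and Zhuang [9] found a simple proof for $d\ge3$. They flip the field together with the spins, and control the change in free energy by the coarse-graining of Chalker [7] and of Fisher, Fröhlich and Spencer [11].

With long-range couplings, erasing one Peierls contour may raise the energy. The method of Ginibre, Grossmann and Ruelle [14] keeps ordinary contours but needs $\alpha>d+1$. To reach all $\alpha>d$, Affonso, Bissacot, Endo and Handa [1] built multiscale contours, following Fröhlich and Spencer [13]. The proof in [3, 17] modifies these contours and extends the coarse-graining to them.

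To our knowledge, that is the simplest existing proof of Theorem 1. Later work uses the same contours: see [2] for Potts models, [8] for the random field model in $d=2$, and [10] for competing interactions.

### 1.3 What is new

The contribution is the proof, and chiefly the deterministic Proposition 3. We take a maximal family of ordinary contours that can be joined to the origin by a graph at most $\lambda$ times as large as the family. The remaining contours are then sparse along every line segment near that graph, because otherwise the segment could be used to join them too. This sparseness makes their interaction with the family small.

| Step | In [17] | Here |
|---|---|---|
| Choice of what to erase | Multiscale partitions and labels (§4.2) | One maximal family of Peierls contours |
| Energy | Estimates of interactions between contours of all sizes (§4.2) | A density bound on line segments |
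| Entropy at each scale | Projection lemmas (§3.3.2) and covering recursions (§4.4) | An average over shifts and a count of points along one walk |
| Supremum over flips | Dudley's and Talagrand's theorems | A union bound |

We keep the Ding–Zhuang flip and the chaining over dyadic scales of [7, 11], and prove what we need from both.

One extra paragraph gives the following extension, which to our knowledge is new.

**Theorem 2.** *Let $d\geq3$ and $J_{xy}=\phi(|x-y|)$, where $\phi\ge0$ is non-increasing, $\phi(1)=J>0$ and $\sum_{v\ne0}\phi(|v|)<\infty$. Then the conclusions of Theorem 1 hold, with $\beta_0,\varepsilon_0,c$ depending only on $d$ and $J$.*

In particular, the constants in Theorem 1 can be taken independent of $\alpha$. Theorem 2 also covers couplings such as $\phi(r)=r^{-d}\log^{-2}(r+1)$.

### 1.4 Notation

An *edge* is a nearest-neighbour edge of $\mathbb Z^d$, and $\triangle$ denotes symmetric difference. A set *cuts* a pair $\{x,y\}$ if it contains exactly one of $x,y$. For finite $A\subset\mathbb Z^d$, let $\partial A$ be the set of edges cut by $A$. Then $\partial(A\triangle B)=\partial A\triangle\partial B$, and a finite set is determined by its boundary. Put
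$$W(A)=\sum_{x\in A,\ y\notin A}J_{xy}\ \ge\ J|\partial A| .$$
Finally, let $\|A\|$ be **the least number of edges in a connected subgraph of $\mathbb Z^d$ that contains the origin and every edge of $\partial A$**.

## 2. Choosing the set to flip

A configuration whose minus spins form the set $M$ has interaction energy $2W(M)$, up to an additive constant. Flipping the spins in $A$ replaces $M$ by $M\triangle A$.

**Proposition 3.** *Let $d\ge2$. There is $\kappa=\kappa(\alpha,J)>0$ with the following property. If $\Lambda$ is a box and $0\in M\subset\Lambda$, then some nonempty $A\subset\Lambda$ satisfies*
$$W(M)-W(M\triangle A)\ge\kappa\|A\| .$$

We first recall the usual Peierls contours. Call two edges adjacent if they are sides of a common unit square. The *contours* of $M$ are the components of $\partial M$ for this adjacency. *Horizontal* means parallel to $e_1$. Each contour $\gamma$ has three properties.

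* **(a)** There is $V_\gamma\subset\Lambda$ with $\partial V_\gamma=\gamma$.
* **(b)** Each horizontal line contains at most $2|\gamma|$ sites of $V_\gamma$.
* **(c)** For each $x\in V_\gamma$, some connected graph with at most $4|\gamma|$ edges contains both $x$ and $\gamma$.

To see (a), note that each unit square contains an even number of edges of $\partial M$, all in the same contour. Every cycle is a sum of unit squares modulo 2, so every cycle contains an even number of edges of $\gamma$. Let $V_\gamma$ be the set of sites reached from a fixed site outside $\Lambda$ by paths that use $\gamma$ an odd number of times. Then $\partial V_\gamma=\gamma$. Also $V_\gamma\subset\Lambda$, because $\Lambda^c$ is connected and contains no edge of $\gamma$.

For (b) and (c), adjacent edges either meet or can be joined by one more edge. So $\gamma$ lies in a connected graph with at most $2|\gamma|-1$ edges. The first and last sites of $V_\gamma$ on a horizontal line belong to this graph, so they are at distance at most $2|\gamma|-1$. This gives (b). Adding the horizontal path between these two sites, on the line through $x$, gives (c).

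**Proof of Proposition 3.** Set
$$\eta=2^{-\alpha-3},\qquad\lambda=4+8/\eta .$$
For a family $S$ of contours of $M$, let $A_S$ be the symmetric difference of the sets $V_\gamma$, $\gamma\in S$. Then $\partial A_S$ is the disjoint union of the contours in $S$. In particular, the family of all contours gives the set $M$.

Call $S$ *dense* if
$$\|A_S\|\le\lambda|\partial A_S| .$$
Since $0\in M$, some $V_\gamma$ contains $0$, and then $\{\gamma\}$ is dense by (c). Fix a nonempty dense family $S$ that is **maximal under inclusion**, and put
$$A=A_S,\qquad B=M\triangle A\subset\bigcup_{\gamma\notin S}V_\gamma .$$
The set $A$ is a nonempty subset of $\Lambda$. Let $K$ be a connected graph with $\|A\|$ edges that contains $0$ and $\partial A$.

*Step 1: $B$ is sparse on segments.* A *segment* is a finite nonempty set of consecutive sites on a horizontal line. We claim that every segment $I$ satisfies
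$$|B\cap I|\le\frac\eta4\big(|I|+\operatorname{dist}(I,K)\big).\tag{2}$$

Let $T$ be the family of contours $\gamma\notin S$ for which $V_\gamma$ meets $I$, and let $m=\sum_{\gamma\in T}|\gamma|$. By (b), $|B\cap I|\le2m$. We may assume $T\ne\emptyset$.

Add to $K$ a shortest path to $I$ and the edges along $I$. For each $\gamma\in T$, add the graph given by (c) for a site of $V_\gamma\cap I$. The result is connected and contains $0$ and $\partial A_{S\cup T}$. By maximality, $S\cup T$ is not dense, so
$$\lambda(|\partial A|+m)<\|A_{S\cup T}\|\le\lambda|\partial A|+\operatorname{dist}(I,K)+|I|+4m .$$
Thus $(8/\eta)\,m<|I|+\operatorname{dist}(I,K)$, which proves (2).

*Step 2: $B$ carries little of the interaction across $A$.* Let
$$f(x)=\sum_{y:\ A\text{ cuts }\{x,y\}}J_{xy},\qquad\text{so that}\qquad\sum_{x\in\mathbb Z^d}f(x)=2W(A).$$
We use a Whitney decomposition of each horizontal line. A *dyadic* segment has the form $\{j2^k,\dots,(j+1)2^k-1\}\times\{z\}$ with $k\ge0$, $j\in\mathbb Z$ and $z\in\mathbb Z^{d-1}$. Call a dyadic segment $I$ *short* if $|I|\le\max\{1,\operatorname{dist}(I,K)\}$. Every site lies in a longest short segment, and dyadic segments are nested or disjoint. So the maximal short segments partition $\mathbb Z^d$.

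Let $I$ be one of them. The dyadic segment of length $2|I|$ containing it is not short, so $\operatorname{dist}(I,K)\le3|I|$. By (2),
$$|B\cap I|\le\eta|I| .\tag{3}$$

Suppose $|I|>1$. Then $I$ misses $K$, so it lies entirely in $A$ or entirely in $A^c$. Let $x,x'\in I$, and let $y$ lie on the other side. Every path from $x$ to $y$ meets $K$, so $|x-y|\ge\operatorname{dist}(I,K)\ge|I|\ge|x-x'|$. Hence
$$|x'-y|\le2|x-y| .\tag{4}$$
It follows that $f(x)\le2^\alpha f(x')$ for all $x,x'\in I$. This is also true when $|I|=1$. Together with (3), it gives $\sum_{B\cap I}f\le2^\alpha\eta\sum_If$. Summing over the partition,
$$\sum_{x\in B}f(x)\le2^{\alpha+1}\eta\,W(A)=\tfrac14W(A).\tag{5}$$

*Step 3: the energy gain.* A pair is cut by $M=A\triangle B$ if and only if it is cut by exactly one of $A$ and $B$. A pair cut by both has an endpoint in $B$, so such pairs have total coupling at most $\sum_{x\in B}f(x)$. By (5) and the density of $S$,
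$$W(M)-W(B)\ge W(A)-2\sum_{x\in B}f(x)\ge\tfrac12W(A)\ge\frac J2|\partial A|\ge\frac J{2\lambda}\|A\| .$$
Take $\kappa=J/(2\lambda)$. $\square$

The set $A$ need not contain the origin. The Peierls argument will use only the energy gain and the number of sets with a given value of $\|A\|$.

## 3. Counting and coarse-graining

From now on $d\ge3$. The next lemma is a version of the estimate of Fisher, Fröhlich and Spencer [11]. In place of their majority rule we sample $A$ on a well-chosen sublattice, which avoids isoperimetric inequalities.

**Lemma 4.** *To each nonempty finite $A\subset\mathbb Z^d$ and each integer $\ell\ge1$ one can assign a finite set $A^{(\ell)}$ so that the following holds for every $n\geq 1$.*

1. *If $\|A\|=n$, then $|A\triangle A^{(\ell)}|\le2\ell n$. Moreover $A^{(1)}=A$, and $A^{(\ell)}=\emptyset$ when $\ell^2>2n$.*
2. *As $A$ ranges over the sets with $\|A\|=n$, the set $A^{(\ell)}$ takes at most $\exp(10dn\ell^{-3/2})$ values.*

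*In particular, at most $e^{10dn}$ sets satisfy $\|A\|=n$.*

**Proof.** Let $\|A\|=n$ and $g(v)=|A\triangle(A+v)|$. The function $g$ is subadditive, and $\sum_ig(e_i)=|\partial A|\le n$. Hence $g(v)\le\ell n$ for all $v\in\{0,\dots,\ell\}^d$.

Let $Q=\{0,\dots,\ell-1\}^d$. For $a\in Q$ put
$$X_a=A\cap(a+\ell\mathbb Z^d),\qquad Y_a=X_a\triangle(X_a+\ell e_1).$$
A site $x$ lies in $X_a+Q$ if and only if $x-v\in A$, where $v$ is the element of $Q$ congruent to $x-a$ modulo $\ell$. As $a$ runs through $Q$, so does $v$. Therefore
$$\sum_{a\in Q}|A\triangle(X_a+Q)|=\sum_{v\in Q}g(v)\le\ell^{d+1}n,\qquad\sum_{a\in Q}|Y_a|=g(\ell e_1)\le\ell n .$$
So we can choose $a$ with
$$|A\triangle(X_a+Q)|+\ell^d|Y_a|\le2\ell n .$$
Set $A^{(\ell)}=X_a+Q$ and $m=|Y_a|$. Since $d\ge3$, we have $m\le2n\ell^{-2}$.

The set $Y_a$ determines $X_a$, and hence $A^{(\ell)}$. Indeed, $X_a$ is finite, so $x\in X_a$ if and only if an odd number of the sites $x-j\ell e_1$, $j\ge0$, lie in $Y_a$. If $\ell^2>2n$, then $Y_a$ is empty, and so is $A^{(\ell)}$. This proves part 1.

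For part 2 we count the possible sets $Y_a$. Take a connected graph with $n$ edges that contains $0$ and $\partial A$. A depth-first walk from $0$ visits all its vertices in at most $2n$ steps. If $y\in Y_a$, then $A$ cuts $\{y,y-\ell e_1\}$, so $y$ is within distance $\ell$ of this walk. List $Y_a$ as $y_1,\dots,y_m$, in the order in which the walk first comes within distance $\ell$ of them. With $y_0=0$,
$$\sum_{i=1}^m|y_i-y_{i-1}|\le2n+2\ell m\le6n .$$

Let $t=\ell^{-2}$, and note that $\sum_{v\in\mathbb Z^d}e^{-t|v|}\le(1+2/t)^d\le(3/t)^d$. Each of our sequences satisfies $1\le e^{6tn}\prod_ie^{-t|y_i-y_{i-1}|}$. Summing over all increments, the number of sequences is at most
$$e^{6tn}\sum_{0\le m\le2tn}(3/t)^{dm}\le e^{6tn}(4/t)^{2dtn}=\exp\Big(n\ell^{-2}\big(6+4d\log(2\ell)\big)\Big).$$
Since $\log(2\ell)\le2\sqrt\ell$ and $6\le2d$, part 2 follows. $\square$

## 4. The cost of flipping the field

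Fix a box $\Lambda$. Let $h^A$ denote the field $h$ with its sign reversed on $A$. Identify a configuration with its set $M\subset\Lambda$ of minus spins. Then
$$\mu^+_{\Lambda,h}(M)=\exp\Big(-2\beta W(M)+\beta\varepsilon\sum_{x\in\Lambda}h^M_x-\beta F(h)\Big),\tag{6}$$
where $e^{\beta F(h)}$ is the normalising constant. For $x\in\Lambda$, the derivative $\partial F/\partial h_x$ equals $\varepsilon$ times the mean of $\sigma_x$. So $F$ is $\varepsilon$-Lipschitz in each coordinate, for every $\beta$ and all couplings.

The next lemma is due to Ding and Zhuang [9] for Gaussian fields. We prove it by a standard martingale and symmetrisation argument (cf. [16]).

**Lemma 5.** *For distinct finite sets $A,A'$ and $u>0$,*
$$\mathbb P\big(F(h^A)-F(h^{A'})>u\big)\le\exp\Big(-\frac{u^2}{16\varepsilon^2|A\triangle A'|}\Big).$$

**Proof.** The pair $(h^A,h^{A'})$ has the same law as $(h^{A\triangle A'},h)$, so we may assume $A'=\emptyset$. Condition on the field outside $A$. As a function of $(h_x)_{x\in A}$, the difference $G=F(h^A)-F(h)$ is odd, so it has mean zero. It is also $2\varepsilon$-Lipschitz in each coordinate.

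Reveal these coordinates one at a time. Given the past, each increment of the Doob martingale of $G$ is a centred $2\varepsilon$-Lipschitz function $\psi(h_x)$. Let $h_x'$ be an independent copy of $h_x$. By Jensen's inequality and symmetry,
$$\mathbb E\,e^{t\psi(h_x)}\le\mathbb E\cosh\big(t(\psi(h_x)-\psi(h'_x))\big)\le\mathbb E\cosh\big(2\varepsilon t(h_x-h'_x)\big)\le e^{4\varepsilon^2t^2}.$$
Hence $\mathbb E\,e^{tG}\le e^{4\varepsilon^2t^2|A|}$. Apply Markov's inequality with $t=u/(8\varepsilon^2|A|)$. $\square$

**Proposition 6.** *For every $\kappa>0$ there are $c,\varepsilon_0>0$, depending only on $d$ and $\kappa$, such that for $0<\varepsilon\le\varepsilon_0$ the event*
$$\mathcal G=\big\{F(h^A)-F(h)\le\kappa\|A\|\ \text{ for every finite }A\big\}$$
*has probability at least $1-e^{-c/\varepsilon^2}$.*

**Proof.** Let $\|A\|=n\ge1$ and write $A_k=A^{(2^k)}$. By Lemma 4,
$$F(h^A)-F(h)=\sum_{k\ge0:\ 4^k\le2n}\big(F(h^{A_k})-F(h^{A_{k+1}})\big).$$
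We have $\sum_{k\geq0}2^{-k/4}<7$. So if the left side exceeds $\kappa n$, then for some $k$ the $k$-th term exceeds $\kappa n2^{-k/4}/7$.

For given $n$ and $k$, Lemma 4 allows at most $\exp(20dn2^{-3k/2})$ pairs $(A_k,A_{k+1})$. Each of them satisfies $|A_k\triangle A_{k+1}|\le6\cdot2^kn$. Lemma 5 and a union bound give
$$\mathbb P(\mathcal G^c)\le\sum_{n\ge1}\ \sum_{k\geq 0:\ 4^k\le2n}\exp\big(-b\,n2^{-3k/2}\big),\qquad b=\frac{\kappa^2}{49\cdot96\,\varepsilon^2}-20d .$$
The inner sum has at most $n$ terms, and in each of them $n2^{-3k/2}\ge n^{1/4}/2$. For $b\ge1$ we obtain
$$\mathbb P(\mathcal G^c)\le\sum_{n\ge1}n\,e^{-bn^{1/4}/2}\le Ce^{-b/2},$$
where $C$ is an absolute constant. The claim follows for small $\varepsilon$. $\square$

## 5. Proof of Theorem 1

Take $\kappa$ from Proposition 3. Fix a box $\Lambda\ni0$ and a field $h\in\mathcal G$. For each $M$ with $0\in M\subset\Lambda$, choose a set $A=A(M)$ as in Proposition 3. Since $(h^A)^{M\triangle A}=h^M$, formula (6) gives
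$$\frac{\mu^+_{\Lambda,h}(M)}{\mu^+_{\Lambda,h^A}(M\triangle A)}=\exp\Big(-2\beta\big[W(M)-W(M\triangle A)\big]+\beta\big[F(h^A)-F(h)\big]\Big)\le e^{-\beta\kappa\|A\|}.$$
For fixed $A$, the map $M\mapsto M\triangle A$ is injective, and $\mu^+_{\Lambda,h^A}$ is a probability measure. So the sets $M$ with $A(M)=A$ have total $\mu^+_{\Lambda,h}$-measure at most $e^{-\beta\kappa\|A\|}$. By Lemma 4, for $\beta\ge\beta_0:=(20d+2)/\kappa$,
$$\mu^+_{\Lambda,h}(\sigma_0=-1)\le\sum_{n\ge1}e^{(10d-\beta\kappa)n}\le e^{-\beta\kappa/2}.\tag{7}$$

By Proposition 6, for each box (7) holds with probability at least $1-e^{-c/\varepsilon^2}$. The left side of (7) increases with $\Lambda$, so these events decrease along the boxes $[-N,N]^d$. On their intersection, (7) holds for every finite $\Lambda$. This proves (1), after decreasing $c$ if necessary.

On the same event, $\mu_h^+(\sigma_0=-1)\le e^{-\beta\kappa/2}<1/2$. By spin-flip symmetry, $\mu_h^-(\sigma_0=+1)=\mu^+_{-h}(\sigma_0=-1)$, and $-h$ has the same law as $h$. Hence
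$$\mu_h^+(\sigma_0=-1)<\tfrac12<\mu_h^-(\sigma_0=-1)$$
with probability at least $1-2e^{-c/\varepsilon^2}$. This is positive once $\varepsilon_0$ is small enough.

We finish in the standard way (cf. [5, 17]). The limits $\mu_h^\pm$ do not depend on the exhausting sequence, so the event $\{\mu_h^+\ne\mu_h^-\}$ is translation invariant. It has positive probability, so it has probability one. $\square$

## 6. Proof of Theorem 2

The power law was used only to deduce (5) from (3) and (4). We prove (5) for general $\phi$, now with $\eta=3^{-d}/16$. Then $\kappa=J/(2\lambda)$ depends only on $d$ and $J$, and the rest of the proof is unchanged.

Let $\tilde\phi(r)=\phi(\lceil r/2\rceil)\ge\phi(r)$. Define $\tilde f$ and $\tilde W$ like $f$ and $W$, with $\tilde\phi$ in place of $\phi$. By (4) and monotonicity, $f(x)\le\tilde f(x')$ whenever $x$ and $x'$ lie in the same maximal short segment. So (3) gives
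$$\sum_{x\in B}f(x)\le2\eta\,\tilde W(A).$$
It remains to show that $\tilde W(A)\le2\cdot3^d\,W(A)$.

With $g(v)=|A\triangle(A+v)|$, we have $2W(A)=\sum_{v\ne0}\phi(|v|)g(v)$, and similarly for $\tilde W$. Write $v=v'+v''$ by splitting each coordinate $v_i$ into $\lfloor v_i/2\rfloor$ and $\lceil v_i/2\rceil$. For the odd coordinates, give the part of larger modulus alternately to $v'$ and to $v''$. Then $|v'|,|v''|\le\lceil|v|/2\rceil$. Since $g$ is subadditive,
$$\tilde\phi(|v|)\,g(v)\le\phi(|v'|)\,g(v')+\phi(|v''|)\,g(v''),$$
where a term with a zero vector is omitted. Each vector arises as $v'$ for at most $3^d$ values of $v$, and likewise as $v''$. Summing over $v$ proves the claim. $\square$
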